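# Which phylogenetic tree models are toric?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Michałek proved that the phylogenetic model of a permutation group is toric on every tree if the group has a regular normal abelian subgroup. We replace this sufficient condition by a classification. On a tree with at least three leaves, the model is toric if and only if the permutation representation is multiplicity-free. The only exception is the two-state general Markov model on three leaves. In every non-toric case, even the normalization is not toric. We also prove that every commutative association scheme gives a toric model, and that a real, transposition-closed bistochastic model can be toric only if its matrices form a commutative algebra. Finally, a group-based model defined by equating substitution parameters is toric on all rooted trees exactly when it comes from a Schur ring.

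## 1. Introduction

### 1.1 Setting

Fix a set $A$ of $n\ge2$ states. A *model* is a linear space $L$ of complex $A\times A$ matrices. We write $J$ for the all-ones matrix, $\mathbf 1$ for the all-ones vector, $\circ$ for the entrywise product, and $M^*$ for the conjugate transpose.

Let $T$ be a finite tree with $\ell$ leaves and a set $\mathcal E$ of directed edges. For $(M_e)\in L^{\mathcal E}$, define $\Phi((M_e))\in(\mathbb C^A)^{\otimes\ell}$ by
$$\Phi((M_e))(x)=\sum_\sigma\ \prod_{e=(u,v)}M_e(\sigma(u),\sigma(v)).$$
Here $\sigma$ runs over the assignments of states to vertices that agree with $x$ on the leaves. The closure of the image of $\Phi$ is a cone $\widehat X_L(T)$, with projectivization $X_L(T)$. If $L$ is closed under transposition, the directions of the edges do not matter.

A variety is *toric* if an algebraic torus acts on it with a dense orbit. We require neither normality nor linearity of the action. An embedded variety is *linearly toric* if, in suitable linear coordinates, it has a parametrization whose nonzero coordinates are monomials. Thus
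$$\text{linearly toric}\ \Longrightarrow\ \text{toric}\ \Longrightarrow\ \text{toric normalization}.$$

A tree is *reduced* if it has at least three leaves and no vertex of degree two. The *tripod* is the reduced tree with three leaves. For $G\le\operatorname{Sym}(A)$, the *equivariant model* is $L_G=\operatorname{End}_G(\mathbb C^A)$.

### 1.2 Previous results

For a regular abelian group $H$, the Fourier transform shows that $X_{L_H}(T)$ is linearly toric. This is due to Evans–Speed [ES] and Székely–Steel–Erdős [SSE]. Sturmfels and Sullivant [SS] studied the resulting ideals. Michałek [M1, Main Theorem] proved the following extension; see also [M2].

> If $G$ has a normal abelian subgroup acting freely and transitively on $A$, then $X_{L_G}(T)$ is linearly toric for every $T$.

He pointed out that it was not known exactly which group-based models are toric. He also gave a submodel for $\mathbb Z_4$ to which the Fourier argument does not apply.

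To my knowledge, this has remained the best general result for the models $L_G$. Related work includes the following.

- Draisma and Kuttler [DK] proved toricity for certain abelian equivariant models.
- Ardiyansyah, Kosta and Kubjas [AKK] studied identifications of parameters that are compatible with the Fourier transform.
- Time-reversible models with commuting matrices and nonuniform stationary distribution are treated in [CHT, CGHKC].
- A combinatorial sufficient condition for toricity is given in [GKS].
- Linear toricity of a given variety can be tested through its linear symmetry group [MP, KV, BDGMM]. The last paper also determines the continuous linear symmetries of many secant varieties, including some general Markov models on stars.

### 1.3 New results

A *coherent algebra* is a matrix algebra that contains $I$ and $J$ and is closed under transposition and $\circ$. Every $L_G$ is coherent. It is commutative exactly when $\mathbb C^A$ is a multiplicity-free representation of $G$. The commutative coherent algebras are the Bose–Mesner algebras of commutative association schemes [BI].

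Any commutative algebra $L$ that contains $I,J$ and is closed under $*$ has a basis of Hermitian orthogonal idempotents $E_0=J/n,E_1,\dots,E_r$. For a labelling $i:\mathcal E\to\{0,\dots,r\}$, put $t_i=\Phi((E_{i(e)})_e)$. Multilinearity gives
$$\Phi\Big(\big(\textstyle\sum_jx_{e,j}E_j\big)_e\Big)=\sum_i\Big(\prod_e x_{e,i(e)}\Big)t_i.\tag{1}$$
So $X_L(T)$ is linearly toric whenever the nonzero $t_i$ are linearly independent. If $L$ is also coherent, define numbers $\kappa$ by
$$E_{j_1}\circ\dots\circ E_{j_q}=\sum_j\kappa(j;j_1,\dots,j_q)E_j .$$
For $q=2$ these are the Krein parameters divided by $n$.

**Theorem A.** *Let $L$ be a commutative coherent algebra and $T$ any tree. The tensors $t_i$ are pairwise orthogonal, so $X_L(T)$ is linearly toric. If the edges are directed away from a leaf, then $t_i\ne0$ exactly when*
$$\kappa\big(i(e);i(e_1),\dots,i(e_q)\big)\ne0$$
*at every inner vertex, where $e$ is the incoming edge and $e_1,\dots,e_q$ are the outgoing edges.*

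**Theorem B.** *Let $L$ be a coherent algebra, for example $L_G$ for any permutation group $G$. For a reduced tree $T$, the following are equivalent.*

1. *$X_L(T)$ is linearly toric.*
2. *$X_L(T)$ is toric.*
3. *The normalization of $X_L(T)$ is toric.*
4. *Either $L$ is commutative, or $n=2$, $L=\operatorname{Mat}_2(\mathbb C)$ and $T$ is the tripod.*

The next theorem assumes no multiplicative structure. Call a model *bistochastic* if it contains $I$ and $J$ and all its matrices commute with $J$. The last condition says that all row and column sums of a matrix are equal, which is the algebraic bistochastic condition of [M1].

**Theorem C.** *Let $L$ be a bistochastic model closed under transposition and complex conjugation, and let $T$ be a reduced tree.*

1. *If $X_L(T)$ is toric, then $L$ is a commutative algebra.*
2. *$X_L(T)$ is linearly toric if and only if $L$ is a commutative algebra and the nonzero $t_i$ are linearly independent. For a star, the independence is automatic.*

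**Corollary D.**

1. *Partition $A\times A$ into regular directed graphs, one of which is the diagonal, so that the partition is stable under transposition. Let $L$ consist of the matrices constant on each part. If the partition is a commutative association scheme, then $X_L(T)$ is linearly toric for every tree. Otherwise it is toric for no reduced tree.*
2. *Let $H$ be a regular abelian group, and let $L\subseteq L_H$ be any subspace containing $I$ and $J$. If $L$ is closed under multiplication, then $X_L(T)$ is linearly toric for every tree. Otherwise it is not toric for the tripod directed away from a leaf.*

Theorem A contains Michałek's theorem, since his hypothesis places $L_G$ inside the commutative algebra $L_H$. It also covers models contained in no $L_H$ with $H$ regular abelian. One example is $S_5$ acting on the ten two-element subsets of a five-element set. This model contains the adjacency matrix of the Petersen graph, whose automorphism group $S_5$ has no abelian subgroup of order ten.

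Theorem B shows that the strand symmetric model, and the model of any nonabelian group acting regularly, are toric on no reduced tree.

Corollary D(2) answers Michałek's question for submodels containing $I$ and $J$. Take a partition of $H$ with $\{0\}$ as a block, and consider the matrices $M(x,y)=f(y-x)$ with $f$ constant on blocks. This model is toric on all rooted trees exactly when the block sums span a subring of $\mathbb C[H]$, that is, a Schur ring. Sufficiency here also follows from the Fourier transform; the new part is necessity. The example in the appendix of [M1] is the partition $\{0\},\{1,2\},\{3\}$ of $\mathbb Z_4$. It is not a Schur ring, so its variety on the tripod rooted at a leaf is not toric.

Some ingredients have precedents. For the tripod, the orthogonality and the vanishing criterion in Theorem A go back to Cameron, Goethals and Seidel [CGS], and the $t_i$ are scaffolds in the sense of Martin [Ma]. Testing toricity with a maximal torus of symmetries is the idea behind [KV, BDGMM]. Lemma 4 is an infinitesimal form of Chang's identifiability from triples of leaves [Ch].

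## 2. Proof of Theorem A

Transposition permutes the $E_j$, so reversing an edge only reindexes the $t_i$. We may therefore direct all edges away from a leaf.

For an edge $e=(u,v)$, consider the subtree consisting of $e$ and everything below it. Regard its tensor, for the labelling $i$, as a matrix $B_e(i)$. Its rows are indexed by the state at $u$ and its columns by the states at the leaves below $e$. For an inner vertex $w$, let $\kappa_w(i)$ be the number displayed in Theorem A. We claim that
$$B_e(i)B_e(i')^*=\begin{cases}\big(\prod_w\kappa_w(i)\big)E_{i(e)}&\text{if }i=i'\text{ on this subtree},\\0&\text{otherwise},\end{cases}\tag{2}$$
where $w$ runs over the inner vertices below $e$, including $v$ if it is inner.

If $v$ is a leaf, then $B_e(i)=E_{i(e)}$ and (2) is clear. Otherwise let $e_1,\dots,e_q$ be the edges leaving $v$. Then
$$B_e(i)(x;z_1,\dots,z_q)=\sum_{y\in A}E_{i(e)}(x,y)\prod_{s=1}^qB_{e_s}(i)(y;z_s),$$
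and therefore
$$B_e(i)B_e(i')^*=E_{i(e)}\Big[\big(B_{e_1}(i)B_{e_1}(i')^*\big)\circ\dots\circ\big(B_{e_q}(i)B_{e_q}(i')^*\big)\Big]E_{i'(e)}.$$
By induction, the bracket vanishes unless $i$ and $i'$ agree on all edges below $v$. If they agree, it equals
$$\Big(\prod_{w\ne v}\kappa_w(i)\Big)\sum_j\kappa\big(j;i(e_1),\dots,i(e_q)\big)E_j.$$
Multiplying by the two outer idempotents proves (2).

Now take the trace of (2) for the top edge $e_0$. Distinct labellings give orthogonal tensors, and
$$\|t_i\|^2=\operatorname{rank}(E_{i(e_0)})\prod_w\kappa_w(i).$$
Together with (1), this proves the theorem. ∎

## 3. Two facts about tori

Nonzero functions $f_1,\dots,f_s$ are *multiplicatively independent* if no product $\prod f_j^{m_j}$, with integer exponents not all zero, is constant. For example, pairwise nonproportional irreducible polynomials are multiplicatively independent.

**Lemma 1.** *Let a torus act on an irreducible variety with a dense orbit. Then multiplicatively independent eigenfunctions are algebraically independent.*

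*Proof.* A Laurent monomial of weight zero in these functions is invariant, hence constant. So distinct monomials in them have distinct weights and are linearly independent. ∎

**Lemma 2.** *Let an algebraic group $\Gamma$ act on a variety, and suppose some torus in $\Gamma$ has a dense orbit. Then every torus in $\Gamma$ lies in a torus with a dense orbit.*

*Proof.* All tori lie in the largest connected affine subgroup of $\Gamma$, whose maximal tori are conjugate [Bo, §11]. One maximal torus has a dense orbit, so all do. ∎

In particular, Lemma 2 applies to $\operatorname{Aut}^0(X)$ for any projective variety $X$, since this is an algebraic group [MO].

Given a vector $w_a\in\mathbb C^A$ at each leaf $a$, we write
$$\langle\Phi,\otimes_a w_a\rangle=\sum_x\Phi(x)\prod_aw_a(x_a).$$
We regard functions on $\widehat X_L(T)$ as polynomials in the edge matrices.

## 4. Proof of Theorem B

A general $2\times2\times2$ tensor has rank two, so the exceptional variety is $\mathbb P^7$. With Theorem A, this gives (4)⇒(1). The implications (1)⇒(2)⇒(3) are clear. It remains to prove (3)⇒(4).

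### 4.1 The algebra

A coherent algebra $L$ has a basis of $0/1$ matrices. It is therefore closed under $*$ and semisimple. Its diagonal matrices are spanned by the diagonal indicators $I_1,\dots,I_k$ of the blocks of a partition $A=A_1\sqcup\dots\sqcup A_k$.

Let $V\subseteq\mathbb C^A$ be the space of functions constant on these blocks. It is $L$-stable, because
$$\operatorname{diag}(Mv)=(M\operatorname{diag}(v)J)\circ I\in L\qquad(M\in L,\ v\in V).$$
Hence the matrices $I_sJI_{s'}$ span a two-sided ideal $\mathcal P\cong\operatorname{End}(V)$. Write $L=\mathcal P\oplus\mathcal Q$, where the ideal $\mathcal Q$ is the annihilator of $V$. Both ideals are closed under transposition.

Choose a basis $v_1=\mathbf 1,v_2,\dots,v_k$ of $V$. Choose a complete system $\varepsilon_1,\dots,\varepsilon_h$ of primitive orthogonal idempotents of $L$ such that $\varepsilon_p\in\mathcal P$ has image $\mathbb Cv_p$ for $p\le k$.

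### 4.2 Rigid coordinates

Direct the pendant edges towards the leaves. At each leaf, multiply the edge matrix on the right by $\sum_p z_p\varepsilon_p$, with $z_p\in\mathbb C^*$. This defines a linear action of $S=(\mathbb C^*)^{h\ell}$ on $\widehat X=\widehat X_L(T)$. The weight spaces of linear forms on $\widehat X$ are
$$F_{\mathbf p}=\operatorname{span}\{\langle\Phi,\otimes_aw_a\rangle:w_a\in\operatorname{im}\varepsilon_{p_a}\},\qquad\mathbf p\in\{1,\dots,h\}^\ell.$$
Call a linear form on $\widehat X$ *rigid* if it spans a one-dimensional $F_{\mathbf p}$.

**Lemma 3.** *If the normalization of $X_L(T)$ is toric, then multiplicatively independent rigid forms are algebraically independent.*

*Proof.* Let $\nu:\widetilde X\to X_L(T)$ be the normalization, and put
$$R=\bigoplus_{j\ge0}H^0(\widetilde X,\nu^*\mathcal O(j)).$$
This domain is a finite extension of $\mathbb C[\widehat X]$, and the action of $S$ extends to it. Every line bundle on a normal toric variety comes from an invariant divisor [CLS, §4.2], so it can be linearized. Adding the scalars, we obtain a torus of graded automorphisms of $R$ with a dense orbit on $\operatorname{Spec}R$.

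The graded automorphisms of $R$ form a linear algebraic group. By Lemma 2, there is such a torus $\mathbb T$ commuting with $S$.

Let $f$ be rigid, of $S$-weight $\omega$. The weight of each $F_{\mathbf p}$ is a $0/1$ vector with exactly one $1$ per leaf. Hence the part of $\mathbb C[\widehat X]$ of weight $j\omega$ is $\mathbb Cf^j$.

If $g\in R$ has weight $\omega$, take the appropriate weight component of an integral equation for $g$. It has the form
$$g^m+c_1fg^{m-1}+\dots+c_mf^m=0,\qquad c_j\in\mathbb C.$$
Thus $g/f$ is constant, and the $\omega$-weight space of $R$ is $\mathbb Cf$. Since $\mathbb T$ preserves this space, $f$ is a $\mathbb T$-eigenfunction. Apply Lemma 1. ∎

Assume that (4) fails. We will find rigid forms that are multiplicatively independent but algebraically dependent.

It suffices to find them for the reduced tree $T'$ induced by three or four leaves. To see this, contract all other leaves with $v_1=\mathbf 1$. Each deleted branch contributes a function in $V$, which can be absorbed as a diagonal matrix into a remaining edge. Vertices of degree two are removed by multiplying matrices. So this contraction maps the image of $\Phi$ for $T$ into the image for $T'$, and using identity matrices shows that it is onto. The resulting inclusion of coordinate rings sends rigid forms to rigid forms.

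On the tripod,
$$\langle\Phi,w_1\otimes w_2\otimes w_3\rangle=\sum_{x\in A}(M_1w_1)(x)\,(M_2w_2)(x)\,(M_3w_3)(x).$$

### 4.3 The four cases

**Case 1: $\mathcal Q$ is not commutative.** Choose a simple ideal $\mathcal B\cong\operatorname{Mat}_m(\mathbb C)$ of $\mathcal Q$ with $m\ge2$, and put $\mathcal C=\mathcal B+\mathcal B^{\mathsf T}$. For each cyclic permutation $(a,b,c)$ of $(1,2,3)$, set
$$D_c=\operatorname{diag}(M_c\mathbf 1),\qquad y_{ab}=M_a^{\mathsf T}D_cM_b\in L.$$
The weight space with indices $p,q,1$ at the leaves $a,b,c$ is spanned by the entries of $\varepsilon_p^{\mathsf T}y_{ab}\varepsilon_q$. Each space $\varepsilon_p^{\mathsf T}L\varepsilon_q$ has dimension at most one, and $\mathcal C$ is a direct sum of such spaces. So the corresponding coordinates of the $\mathcal C$-components of $y_{12},y_{23},y_{31}$ are $3\dim\mathcal C$ rigid forms.

Specialize the $\mathcal P$-component of each $M_a$ to the identity of $\mathcal P$, so that $D_a=I$. Each of our forms then has the shape $u^{\mathsf T}YZu'$. Here $u,u'$ are nonzero vectors, and $Y,Z$ are $m\times m$ components of $M_a^{\mathsf T}$ and $M_b$. This is a bilinear form of rank $m\ge2$, so it is irreducible. For a fixed pair $(a,b)$ these forms are linearly independent, and different pairs involve different sets of variables. The forms are therefore multiplicatively independent, both after and before specialization.

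On the other hand, for general parameters the matrix
$$y_{12}(y_{23}^{\mathsf T})^{-1}y_{31}=M_1^{\mathsf T}D_3D_1^{-1}D_2M_1$$
is symmetric, and so is its $\mathcal C$-component. This fails for a general triple in $\mathcal C^3$, because a noncommutative algebra contains nonsymmetric matrices. So the forms are algebraically dependent.

In the remaining cases $\mathcal Q$ is commutative, so $k\ge2$. Let $a_{sp},b_{sp},c_{sp}$ be the values of $M_1v_p,M_2v_p,M_3v_p$ on $A_s$. These are independent variables, since $\mathcal P\cong\operatorname{End}(V)$. The forms
$$\tau_{pqr}=\langle\Phi,v_p\otimes v_q\otimes v_r\rangle=\sum_{s=1}^k|A_s|\,a_{sp}b_{sq}c_{sr}$$
are rigid, irreducible and pairwise nonproportional.

**Case 2: $k\ge3$.** The tensor $(\tau_{pqr})$ has rank at most $k$. It lies in a variety of dimension at most $k(3k-2)<k^3$. So the $k^3$ forms $\tau_{pqr}$ are algebraically dependent.

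**Case 3: $k=2$ and $n\ge3$.** Say $|A_1|\ge2$. Then $I_1-I_1JI_1/|A_1|$ is a nonzero idempotent of $\mathcal Q$. So some primitive idempotent $\varepsilon\in\mathcal Q$ has image supported on $A_1$.

As $\mathcal Q$ is commutative, $\varepsilon$ and $\varepsilon^{\mathsf T}$ are both among the $\varepsilon_p$. Moreover, $M\varepsilon=\lambda(M)\varepsilon$ and $M\varepsilon^{\mathsf T}=\mu(M)\varepsilon^{\mathsf T}$ for linear forms $\lambda,\mu$ vanishing on $\mathcal P$. For $w\in\operatorname{im}\varepsilon$ and $w'\in\operatorname{im}\varepsilon^{\mathsf T}$,
$$\langle\Phi,w\otimes w'\otimes v_r\rangle=(w^{\mathsf T}w')\,g_r,\qquad g_r=\lambda(M_1)\mu(M_2)c_{1r}.$$
The pairing $w^{\mathsf T}w'$ is not identically zero, so $g_1$ and $g_2$ are rigid. By unique factorization, they and the eight forms $\tau_{pqr}$ are multiplicatively independent. But
$$\det\big(g_2\tau_{pq1}-g_1\tau_{pq2}\big)_{p,q=1,2}=0,$$
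because the terms with $s=1$ cancel and leave a matrix of rank at most one.

**Case 4: $k=n=2$.** Now $L=\operatorname{Mat}_2(\mathbb C)$, so $T$ has at least four leaves. Take $T'$ with four leaves. Its sixteen coordinates in the basis $v_1,v_2$ are rigid. With $I$ on the inner edge, if there is one, they become the distinct irreducible polynomials $\sum_{s=1}^2a_{sp}b_{sq}c_{sr}d_{su}$. So they are multiplicatively independent. They are algebraically dependent because one $4\times4$ flattening has rank at most two.

In every case, Lemma 3 shows that the normalization is not toric. ∎

## 5. Proof of Theorem C

In §§5.1–5.3 we assume only the following: $L$ is bistochastic, $T$ is reduced, $X=X_L(T)$ is toric, and $T$ contains a directed path $1\to v\to2$ between two leaves. Every reduced tree has two leaves with a common neighbour, so the last condition can be arranged when $L$ is closed under transposition.

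Put
$$E_0=J/n,\qquad I'=I-E_0,\qquad L'=\{M\in L:MJ=0\}.$$
Then $L=\mathbb CE_0\oplus L'$, and $I'\in L'$ satisfies $I'M=MI'=M$ for all $M\in L'$.

### 5.1 Eigenfunctions from two and three leaves

Let $U\subseteq X$ be the affine open set where the sum of all coordinates is nonzero. Placing the matrix $E_0+M_e$ on each edge gives a dominant map $(L')^{\mathcal E}\to U$. We thus regard $\mathbb C[U]$ as a ring of polynomials on $(L')^{\mathcal E}$.

For a set $B$ of leaves, let $F_B$ be the span of the functions $\langle\Phi,\otimes_a w_a\rangle$ in which $w_a$ has coordinate sum zero for $a\in B$, and $w_a=\mathbf 1$ otherwise. These spaces generate $\mathbb C[U]$. The edge matrices have row and column sums one, so $F_B$ can be computed on the subtree spanned by $B$. In particular, $F_\emptyset=\mathbb C$ and $F_{\{a\}}=0$.

Let $S=(\mathbb C^*)^\ell$ act at the leaf $a$ by $E_0+z_aI'$. This preserves $X$ and $U$. The weight of $F_B$ is the indicator vector of $B$. Every partition of a set of size two or three into several blocks has a singleton block. So for $|B|\in\{2,3\}$, the space $F_B$ is a whole $S$-weight space of $\mathbb C[U]$.

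By Lemma 2, some torus $\mathbb T$ acts on $X$ with a dense orbit and commutes with $S$. We check that it preserves $U$. Under the diagonal one-parameter subgroup of $S$, the set $U$ consists of the points whose limit as $z\to0$ is $[\mathbf 1^{\otimes\ell}]$. This is an isolated fixed point of that subgroup. The connected group $\mathbb T$ therefore fixes it, and so preserves $U$.

Consequently each $F_B$ with $|B|\in\{2,3\}$ has a basis $\mathcal F_B$ of $\mathbb T$-eigenfunctions.

### 5.2 Local coordinates

Let $o\in(L')^{\mathcal E}$ be the point with all $M_e=I'$, so that every edge carries $I$. All differentials below are taken at $o$.

**Lemma 4.** *The differentials of the functions in the spaces $F_B$, $|B|\in\{2,3\}$, span the cotangent space at $o$.*

*Proof.* Suppose they all vanish on $\delta=(\delta_e)$. Then every three-leaf marginal of $\Phi$ has derivative zero in the direction $\delta$.

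Given an inner vertex $u$ and a leaf $a$, choose leaves $b,c$ such that $a,b,c$ lie in different branches at $u$. For $x\ne y$, consider the entry of their marginal with states $(y,x,x)$. Its derivative is the $(x,y)$ entry of
$$\sum_{e\text{ on the path from }u\text{ to }a}\delta_e^{\pm},$$
where $\delta_e^\pm$ is $\delta_e$ if $e$ points towards $a$, and $\delta_e^{\mathsf T}$ otherwise. This sum thus has zero off-diagonal entries. It also has zero row sums, so it vanishes.

Each $\delta_e$ is, up to transposition, one such sum or a difference of two. Hence $\delta=0$. ∎

Choose eigenfunctions $f_1,\dots,f_s$ whose differentials form a basis of the cotangent space. They are algebraically independent, and $s=\dim(L')^{\mathcal E}$. By Lemma 1, every eigenfunction $g\in\mathbb C[U]$ satisfies a relation
$$g^m=c\prod_jf_j^{m_j},\qquad m\ge1,\quad m_j\in\mathbb Z,\quad c\in\mathbb C^*.\tag{3}$$
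The local ring of $(L')^{\mathcal E}$ at $o$ is factorial, and the $f_j$ that vanish at $o$ are pairwise nonassociate primes in it. This has two consequences.

**(R1)** If $g(o)\ne0$, then $m_j=0$ whenever $f_j(o)=0$, and
$$m\,\frac{dg}{g(o)}=\sum_{f_j(o)\ne0}m_j\frac{df_j}{f_j(o)}.$$
In particular, $m_j\ne0$ exactly when $df_j$ occurs in the expansion of $dg$.

**(R2)** If $g(o)=0$, then locally $g$ is a unit times a product of functions $f_j$ vanishing at $o$. Its lowest-order term is a nonzero multiple of the product of their differentials.

### 5.3 Products of two matrices

Let $M,N\in L'$ be the parameters on the edges $1\to v$ and $v\to2$. Let $Q\supseteq L'$ be the span of all products of two elements of $L'$. Then
$$F_{\{1,2\}}=\{C(MN):C\in Q^*\}.$$
So $\mathcal F_{\{1,2\}}$ corresponds to a basis $C_1,\dots,C_D$ of $Q^*$. Put $d=\dim L'$, and number this basis so that $C_1,\dots,C_d$ restrict to a basis of $(L')^*$.

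We now choose the $f_j$ more carefully. For $j\le d$, take $f_j=C_j(MN)$, so that
$$df_j=C_j(\delta M+\delta N).$$
Fix a third leaf $3$. Choose $f_{d+1},\dots,f_{d'}$ from $\mathcal F_{\{1,3\}}\cup\mathcal F_{\{2,3\}}$ so that $df_1,\dots,df_{d'}$ are independent and their span contains the differentials of all members of that union. Complete the list using Lemma 4.

Call $\varphi\in(L')^*$ *multiplicative* if $\varphi(I')=1$ and $\varphi(M)\varphi(N)=C(MN)$ identically for some $C\in Q^*$.

**Lemma 5.** *If $C|_{L'}\ne0$, then $C(MN)$ is either irreducible or a multiple of $\varphi(M)\varphi(N)$, where $\varphi$ is multiplicative and proportional to $C|_{L'}$. Two nonproportional polynomials $C(MN)$ with $C|_{L'}\neq0$ are coprime.*

*Proof.* A reducible bilinear form is a product $\varphi(M)\psi(N)$. Setting either argument equal to $I'$ gives
$$C|_{L'}=\psi(I')\varphi=\varphi(I')\psi.$$
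This proves the first assertion. Such a reducible form is determined up to a scalar by either of its factors, which proves the second. ∎

Define
$$\mathcal L=\{M\in L':ML'\subseteq L'\},\qquad\mathcal R=\{N\in L':L'N\subseteq L'\}.$$
Both are algebras with unit $I'$.

**Proposition 6.** $L'=\mathcal L+\mathcal R$.

*Proof.* Fix $i>d$ and put $g=C_i(MN)$. We first show that $C_i|_{L'}=0$. Otherwise $dg$ is a nonzero combination of $df_1,\dots,df_d$, and by Lemma 5, $g$ is coprime to $f_1,\dots,f_d$. There are two possibilities.

- If $g(o)\ne0$, then by (R1) relation (3) involves only $f_1,\dots,f_d$. This contradicts coprimality.
- If $g(o)=0$, then by (R2) $g$ is locally a unit times a single $f_j$. Comparing differentials gives $j\le d$, which again contradicts coprimality.

Thus $C_{d+1},\dots,C_D$ form a basis of the annihilator of $L'$ in $Q^*$.

Write $M=I'+\delta M$ and $N=I'+\delta N$. For $i>d$ we now have $g=C_i(\delta M\,\delta N)$, a nonzero quadratic form. By (R2), it is a multiple of a product of two of the $df_j$. Since it is bilinear,
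$$C_i(\delta M\,\delta N)=\varphi_i(\delta M)\,\psi_i(\delta N),$$
and each factor is proportional to some $df_j$. Here $j>d$, since each of $df_1,\dots,df_d$ involves both $\delta M$ and $\delta N$.

It follows that $\mathcal L=\bigcap_{i>d}\ker\varphi_i$ and $\mathcal R=\bigcap_{i>d}\ker\psi_i$. Suppose $\chi\in(L')^*$ vanishes on $\mathcal L+\mathcal R$. Then $\chi$ is a combination of the $\varphi_i$ and also a combination of the $\psi_i$. Hence $\chi(\delta M)+\chi(\delta N)$ lies in the span of the $df_j$ with $j>d$. It also lies in the span of those with $j\le d$. Therefore $\chi=0$. ∎

### 5.4 Proof of Theorem C(1)

From now on, $L$ is also closed under transposition and complex conjugation.

**Lemma 7.** *If every multiplicative functional vanishes on $K\in L'$, then $K$ is symmetric.*

*Proof.* Define a tangent vector $\delta$ by $df_j(\delta)=C_j(K)$ for $j\le d$, and $df_j(\delta)=0$ for $j>d$. Then $\delta M+\delta N=K$.

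We claim that $dg(\delta)=0$ for every $g\in\mathcal F_{\{1,3\}}\cup\mathcal F_{\{2,3\}}$. Note that no such $g$ depends on both $M$ and $N$.

If $g(o)=0$, then by (R2) $dg$ is zero or proportional to a single $df_j$. In the latter case $j>d$, so the claim holds.

If $g(o)\ne0$, then by (R1) relation (3) involves only $f_1,\dots,f_{d'}$. Consider $j\le d$.

- If $f_j$ is irreducible, it divides none of $g,f_{d+1},\dots,f_{d'}$, since it depends on both $M$ and $N$. It is also coprime to the other members of $f_1,\dots,f_d$. So $m_j=0$.
- If $f_j$ is reducible, Lemma 5 gives $df_j(\delta)=C_j(K)=0$.

The formula in (R1) now proves the claim.

We may assume that the path from $v$ to $3$ is directed away from $v$. Let $P$ be the product of the parameters along it. The spaces $F_{\{1,3\}}$ and $F_{\{2,3\}}$ are spanned by the entries of $MP$ and $N^{\mathsf T}P$. The claim gives
$$\delta M+\delta P=0=(\delta N)^{\mathsf T}+\delta P.$$
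Hence $K=(\delta N)^{\mathsf T}+\delta N$ is symmetric. ∎

A multiplicative functional restricts to an algebra homomorphism $\mathcal L\to\mathbb C$. By Lemma 7, the radical of $\mathcal L$ therefore consists of symmetric matrices. The radical is closed under complex conjugation, so it is spanned by real symmetric nilpotent matrices. It is thus zero, and $\mathcal L$ is semisimple.

A simple ideal $\operatorname{Mat}_m(\mathbb C)$ with $m\ge2$ is killed by every homomorphism to $\mathbb C$. By Lemma 7 it would consist of symmetric matrices, and so would be commutative. Hence there is no such ideal, and $\mathcal L$ has a basis of orthogonal idempotents $e_1,\dots,e_h$ with sum $I'$.

We have $\mathcal R=\mathcal L^*$. Fix $i\ne j$. Since $e_ie_j^*\in\mathcal LL'\subseteq L'$, Proposition 6 gives
$$e_ie_j^*=\sum_p\alpha_pe_p+\sum_q\beta_qe_q^*.$$
Multiplying by $e_p$ on the left and $e_q^*$ on the right yields
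$$(\alpha_p+\beta_q)\,e_pe_q^*=\begin{cases}e_ie_j^*&\text{if }(p,q)=(i,j),\\0&\text{otherwise.}\end{cases}$$
Suppose $e_ie_j^*\ne0$. Its adjoint $e_je_i^*$ is then nonzero, as are $e_ie_i^*$ and $e_je_j^*$. Hence
$$\alpha_i+\beta_j=1,\qquad\alpha_j+\beta_i=\alpha_i+\beta_i=\alpha_j+\beta_j=0,$$
which is inconsistent.

Thus $e_ie_j^*=0$ for $i\ne j$, and $e_i=e_i\sum_je_j^*=e_ie_i^*$ is Hermitian. It follows that $\mathcal R=\mathcal L=L'$. So $L=\mathbb CE_0\oplus L'$ is a commutative algebra. ∎

### 5.5 Proof of Theorem C(2)

Sufficiency follows from (1). For a star directed towards its leaves, $t_i$ lies in $\bigotimes_e\operatorname{im}E_{i(e)}^{\mathsf T}$. These spaces are independent, so the nonzero $t_i$ are independent.

Conversely, suppose $X$ is linearly toric. By part (1), $L$ is a commutative algebra. The torus $(L^\times)^\ell$ acts at the leaves as in §4.2. Its weight spaces of linear forms are the spaces $F_{\mathbf p}$, now defined using $E_0,\dots,E_r$. By Lemma 2, a torus $\mathbb T$ of linear symmetries commutes with this action and has a dense orbit on $\widehat X$. The sum of all coordinates spans $F_{(0,\dots,0)}$, so $\mathbb T$ preserves $U$.

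Use the parameters of (1) with $x_{e,0}=1$. Suppose $\mathbf p$ is zero outside three leaves $a,b,c$. Then $F_{\mathbf p}$ is spanned by functions
$$\sum_{x\in A}(P_aw_a)(x)\,(P_bw_b)(x)\,(P_cw_c)(x).$$
Here $P_a$ is the product of the edge matrices, suitably transposed, along the path from the median of the three leaves to $a$. On $\operatorname{im}E_{p_a}$ it acts as multiplication by a monomial, and likewise for $b$ and $c$. So $F_{\mathbf p}$ is zero or is spanned by one monomial, which is a $\mathbb T$-eigenfunction on $U$.

By Lemma 4, we can choose all the $f_j$ in (3) among these monomials. Relation (3) then shows that every eigenfunction in $\mathbb C[U]$ is a scalar multiple of a monomial. The space of linear forms on $\widehat X$ is $\mathbb T$-stable, so it is spanned by monomials.

Write $x^i=\prod_ex_{e,i(e)}$. By (1), this space consists of the polynomials $\sum_i\xi(t_i)x^i$, where $\xi$ runs over the linear functionals on $(\mathbb C^A)^{\otimes\ell}$. If $t_i\ne0$, then $x^i$ occurs in one of these polynomials, and hence belongs to the space. So some $\xi$ takes the value $1$ on $t_i$ and vanishes on every other $t_{i'}$. The nonzero $t_i$ are therefore independent. ∎

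## 6. Proof of Corollary D, and sharpness

*Proof of Corollary D.* (1) The space $L$ is bistochastic and is closed under transposition, conjugation and $\circ$. It is a commutative algebra exactly when the partition is a commutative association scheme. Apply Theorems A and C(1).

(2) A unital subalgebra of $L_H\cong\mathbb C^n$ is spanned by the sums of the primitive idempotents over the blocks of a partition. Its parametrization arises from the monomial parametrization for $L_H$ by identifying variables, so it is monomial.

Conversely, suppose the variety of the tripod directed away from a leaf is toric. Then Proposition 6 applies. The matrices of $L$ commute, so $\mathcal L=\mathcal R$. Hence $L'=\mathcal L$, and $L$ is an algebra. ∎

**The independence condition in Theorem C(2) is not automatic.** Let $n=3$, $u=(1,2,-3)^{\mathsf T}$ and $L=\operatorname{span}(I,J,uu^{\mathsf T})$. This is a commutative algebra. On the trivalent tree with four leaves, label all pendant edges by the projection onto $u$. Label the inner edge either by the same projection or by $E_0$. Both labellings give nonzero multiples of $u^{\otimes4}$, since $\sum_x u_x^3$ and $\sum_x u_x^2$ are nonzero. So this model is linearly toric on all stars, but not on this tree.

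**Theorem C(1), unlike Theorem B, does not extend to normalizations.** Let $Z$ be the adjacency matrix of the $7$-cycle, and let $L=\operatorname{span}(I,J,Z)$. Since $Z^2\notin L$, the tripod variety $X$ is not toric. We show that its normalization is.

Write $M_a=\lambda_aE_0+l_a(Z)I'$, where $l_a$ is a polynomial of degree at most one. Put $z_j=2\cos(2\pi j/7)$. The nonzero Fourier coordinates are
$$\lambda_1\lambda_2\lambda_3,\qquad\lambda_c\,l_a(z_j)l_b(z_j),\qquad l_1(z_i)l_2(z_j)l_3(z_{i+j}),$$
where $\{a,b,c\}=\{1,2,3\}$ and all subscripts of $z$ are nonzero modulo $7$. These $z_j$ take three values.

Whenever $z_i\ne z_j$, the two distinct third arguments $z_{i+j}$ and $z_{i-j}$ both occur. Hence a polynomial of degree at most one in each variable that vanishes on all occurring triples is zero. So $X$ is linearly equivalent, within its span, to the variety parametrized by
$$\big(\lambda_1\lambda_2\lambda_3,\ \ (\lambda_c\,l_al_b)_{c=1,2,3},\ \ l_1\otimes l_2\otimes l_3\big).$$

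Replacing each product $l_al_b$ by $l_a\otimes l_b$ gives a linearly toric variety $X'$ with a linear projection onto $X$. A product of nonzero polynomials is nonzero, so this projection has no base points on $X'$ and is finite. It is birational because $l_1\otimes l_2\otimes l_3$ determines each $l_a$ up to a scalar. Thus $X$ and $X'$ have the same normalization, which is toric.

## References

- [AKK] M. Ardiyansyah, D. Kosta, K. Kubjas, *The model-specific Markov embedding problem for symmetric group-based models*, arXiv:2005.07171.
- [BI] E. Bannai, T. Ito, *Algebraic Combinatorics I: Association Schemes*, Benjamin/Cummings, 1984.
- [BDGMM] B. Biaggi, J. Draisma, F. Gesmundo, A. Maraj, M. Mišinová, *Computing the continuous symmetries of a parametrized variety*, arXiv:2607.02676.
- [Bo] A. Borel, *Linear Algebraic Groups*, 2nd ed., Springer, 1991.
- [CGS] P. Cameron, J.-M. Goethals, J. Seidel, *The Krein condition, spherical designs, Norton algebras and permutation groups*, Indag. Math. 40 (1978).
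- [CGHKC] M. Casanellas, J. Garbett, R. Homs, A. Korchmaros, N. Chakrabarty Paul, *Computing phylogenetic invariants for time-reversible models: from TN93 to its submodels*, arXiv:2505.20526.
- [CHT] M. Casanellas, R. Homs Pons, A. Torres, *A novel algebraic approach to time-reversible evolutionary models*, arXiv:2309.02276.
- [Ch] J. Chang, *Full reconstruction of Markov models on evolutionary trees: identifiability and consistency*, Math. Biosci. 137 (1996).
- [CLS] D. Cox, J. Little, H. Schenck, *Toric Varieties*, AMS, 2011.
- [DK] J. Draisma, J. Kuttler, *On the ideals of equivariant tree models*, Math. Ann. 344 (2009).
- [ES] S. Evans, T. Speed, *Invariants of some probability models used in phylogenetic inference*, Ann. Statist. 21 (1993).
- [GKS] M. Garrote-López, N. Kushnerchuk, L. Solus, *On unirational varieties with poset parameterizations*, arXiv:2607.17777.
- [KV] T. Kahle, J. Vill, *Efficiently deciding if an ideal is toric after a linear coordinate change*, arXiv preprint, 2024.
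- [MP] A. Maraj, A. Pal, *Symmetry Lie algebras of varieties with applications to algebraic statistics*, arXiv preprint, 2023.
- [Ma] W. J. Martin, *Scaffolds: a graph-based system for computations in Bose–Mesner algebras*, arXiv:2001.02346.
- [MO] H. Matsumura, F. Oort, *Representability of group functors, and automorphisms of algebraic schemes*, Invent. Math. 4 (1967).
- [M1] M. Michałek, *Algebraic varieties representing group-based Markov processes on trees*, arXiv:1004.3012. See also *Geometry of phylogenetic group-based models*, J. Algebra 339 (2011).
- [M2] M. Michałek, *Toric varieties in phylogenetics*, Dissertationes Math. 511 (2015).
- [SS] B. Sturmfels, S. Sullivant, *Toric ideals of phylogenetic invariants*, J. Comput. Biol. 12 (2005).
- [SSE] L. Székely, M. Steel, P. Erdős, *Fourier calculus on evolutionary trees*, Adv. in Appl. Math. 14 (1993).
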